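\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}
\newtheorem{remarks}[equation]{Remarks}
\newcommand{\CC}{\mathbb C}\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}\newcommand{\PP}{\mathbb P}\newcommand{\VV}{\mathbb V}
\newcommand{\cA}{\mathcal A}\newcommand{\cF}{\mathcal F}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cO}{\mathcal O}\newcommand{\cV}{\mathcal V}
\newcommand{\rd}{\mathrm d}\newcommand{\sfi}{\mathsf i}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\rk}{rk}
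\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Conf}{Conf}\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\IrrMHM}{IrrMHM}

\title{Irregular connections with finite braid orbit have geometric origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider irreducible connections on $\CC^*$ with a simple pole at the origin, a double pole with distinct leading eigenvalues at infinity, and rational exponents. We assume that their Stokes data have a finite orbit under the braid group, as happens for the algebraic solutions of the corresponding isomonodromy equations. We prove, in every rank, that such a connection comes from exponential integrals on a family of abelian varieties. In particular it underlies an irregular mixed Hodge module. We also give a necessary and sufficient condition for the orbit to be finite, in terms of integrality and positivity of the Stokes matrices. After Laplace transformation, these results prove the geometric origin of the quasi-unipotent local systems with finite braid orbit whose local monodromies at finite distance are pseudo-reflections.
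\end{abstract}

\maketitle

\section*{Introduction}

Let $n\geq2$, and let $\Conf_n$ be the space of $n$-tuples $u=(u_1,\dots,u_n)$ of distinct complex numbers. A point $u\in\Conf_n$ and a matrix $\Phi\in\mathrm M_n(\CC)$ define a connection
\begin{equation}\label{eq:M}
\cM=\Bigl(\cO^n,\ \rd-\bigl(\diag(u)+\Phi/z\bigr)\,\rd z\Bigr)
\end{equation}
on $\CC^*$, which is irregular at infinity. Connections of this shape arise from exponential integrals of Morse functions and from semisimple Frobenius manifolds. We are interested in recognizing those which belong to irregular Hodge theory and, better, those which come from geometry.

C.\,Sabbah has shown that a \emph{rigid} irreducible connection on $\PP^1$ with real formal exponents underlies an irregular Hodge module \cite[Th.\,0.7]{Sa}. The proof uses the Arinkin--Deligne algorithm, which also provides an integral representation. However, the connections \eqref{eq:M} with given generic exponents depend on $(n-1)(n-2)$ parameters, and the algorithm does not apply to them if $n\geq3$.

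Rigidity can reappear when $u$ is allowed to move. The Stokes data of $\cM$ remain locally constant if $\Phi(u)$ satisfies the isomonodromy equations
\begin{equation}\label{eq:JMMS}
\rd\Phi=[\Omega,\Phi],\qquad \Omega_{ij}=\Phi_{ij}\,\rd\log(u_i-u_j)\ \ (i\neq j),\quad\Omega_{ii}=0,
\end{equation}
which belong to the class introduced in \cite{JMMS}. For $n=3$ they reduce to the sixth Painlev\'e equation. Analytic continuation in $u$ makes the braid group act on the Stokes data, and the Stokes data of an algebraic solution have a finite orbit. In the spirit of Simpson's motivicity conjecture \cite{Si92}, one expects finite orbits to have geometric origin (see the survey \cite{Li}). Our aim is to prove this for \eqref{eq:JMMS}, for all $n$.

\subsubsection*{The main theorems}
We say that $\cM$ has \emph{rational exponents} if the diagonal entries and the eigenvalues of $\Phi$ are rational. This condition is necessary for geometric origin.

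\begin{theorem}\label{th:irr}
Assume that $\cM$ is irreducible with rational exponents, and that its Stokes data have a finite braid orbit.
\begin{enumerate}
\item\label{th:irr1}\textup{(Geometric origin)} There is an abelian scheme $f:\cA\to\CC\smallsetminus\{u_1,\dots,u_n\}$ such that $\cM$ is a subquotient of the Gauss--Manin connection $z\mapsto H^2_{\mathrm{dR}}(\cA,\rd-z\,\rd f)$.
\item\label{th:irr2}\textup{(Hodge property)} The connection $\cM$ underlies an object of $\IrrMHM(\CC^*)$.
\item\label{th:irr3}\textup{(Unitarity)} For some $t\in\QQ$, the twist of $\cM$ by $z^t$ is the localized Laplace transform of the minimal extension of a unitary local system.
\end{enumerate}
\end{theorem}

By \eqref{th:irr3}, these connections belong, up to a twist, to the setting in which Deligne first defined the irregular Hodge filtration \cite{De07}.

Theorem \ref{th:irr} follows from a more precise statement about the inverse Laplace transform of $\cM$. Set $X_u=\CC\smallsetminus\{u_1,\dots,u_n\}$. A local system $V$ on $X_u$ is given by monodromy matrices $r_1,\dots,r_n$, and we set $r_\infty=r_1\cdots r_n$. We call $V$ a \emph{reflection local system} if each $1-r_i$ ($1\leq i\leq n$) has rank one; transvections are allowed. We call it \emph{quasi-unipotent} if the eigenvalues of $r_1,\dots,r_n,r_\infty$ are roots of unity. For $\sigma\in\Aut(\CC)$, we denote by $V^\sigma$ the local system obtained by applying $\sigma$ to the matrices. Lastly, $\MC_\lambda$ is Katz's middle convolution, with $\MC_1=\mathrm{id}$.

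\begin{theorem}\label{th:main}
Let $V$ be an irreducible quasi-unipotent reflection local system on $X_u$, of any rank. The following conditions are equivalent.
\begin{enumerate}[\upshape(a)]
\item\label{a} The isomorphism class of $V$ has a finite braid orbit.
\item\label{b} There are a finite \'etale covering $B\to\Conf_n$ and an abelian scheme $f:\cA\to Y$ over the pullback $Y\to B$ of the family $(X_{u'})_{u'\in\Conf_n}$, such that $V$ is the restriction to a fibre of a direct summand of $R^1f_*\CC$.
\item\label{c} For every $u'$ near $u$, the local system on $X_{u'}$ with the same monodromy as $V$ has geometric origin.
\item\label{d} The traces of the monodromy representation are algebraic integers and, for each $\sigma\in\Aut(\CC)$, there is a root of unity $\lambda$ such that $\MC_\lambda(V^\sigma)$ is unitary.
\end{enumerate}
When they hold, the traces lie in a cyclotomic field. Moreover, in \eqref{d} one can take either $\lambda=1$ or $\lambda^{-1}$ equal to an eigenvalue of $\sigma(r_\infty)$.
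\end{theorem}

Here \emph{geometric origin} means being, on a dense Zariski open set, a direct summand of $R^kf_*\CC$ for a smooth projective morphism $f$. Condition \eqref{d} is a finite test on the Stokes matrices (Remark \ref{rem:test}).

\begin{corollary}\label{cor:finite}
Under the conditions of Theorem \ref{th:main}, assume that $r_\infty$ has infinite order. Then $V$ is a middle convolution of a local system whose monodromy group is a finite complex reflection group.
\end{corollary}

\begin{remarks}\mbox{}
\begin{enumerate}
\item(Small rank)
A local system of rank two with non-scalar local monodromies becomes a reflection local system after a twist of rank one. In rank two, geometric origin is governed by the theorem of Corlette--Simpson \cite{CS}; see \cite{LS} for rank three on projective varieties. The finite orbits in rank two are classified for $n=3$ in \cite{DM,LT}, and for all $n$ in \cite{LLL,BM}. The closest earlier result is that of Lam--Landesman--Litt \cite{LLL}, who obtain the conclusion of Corollary \ref{cor:finite} in rank two, apart from pullback solutions, by Hodge theory and middle convolution. The link between \eqref{eq:JMMS}, middle convolution and complex reflection groups was developed by Boalch \cite{Bo}.

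\item(Arbitrary rank)
Michel \cite{Mi} has treated tuples of Euclidean reflections. Landesman--Litt \cite{LL1,LL2} have treated curves whose genus is large compared with the rank. We borrow from them the idea that a Hodge filtration which survives a general isomonodromic deformation must be short. Their estimates give no restriction in genus zero. Condition \eqref{d} is analogous to the criterion of Beukers--Heckman \cite{BH} for hypergeometric equations, with the difference that $\lambda$ may depend on $\sigma$ in an arbitrary way.

\item(What is not claimed)
We do not prove Simpson's conjecture in general, nor do we list the finite orbits. Connections with irrational exponents or with repeated $u_i$ are not considered.
\end{enumerate}
\end{remarks}

\subsubsection*{Idea of the proof}
Dehn twists show that the monodromy along every simple loop is quasi-unipotent, and for a reflection local system these loops determine all traces. This gives integrality and rigidity (Section \ref{sec:arith}), hence a variation of Hodge structure over $Y$ (Section \ref{sec:VHS}). The main point is that this variation has at most two Hodge types (Section \ref{sec:level}). We differentiate a section of the smallest Hodge bundle, once with respect to $u_1$ and several times along $X_u$, and pair the result with a similar section of the dual. The outcome is a rational function with exactly one simple pole, and three Hodge types would make it decay too fast at infinity.

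\begin{notation}
We denote by $\rho:F_n=\langle\gamma_1,\dots,\gamma_n\rangle\to\GL(W)$ the monodromy of $V$, so that $r_i=\rho(\gamma_i)$. The braid group $\Br_n$ acts on $F_n$. The images of $(\gamma_1,\dots,\gamma_n)$ are called \emph{distinguished systems}. They are obtained from one another by the moves $(\dots,\gamma,\gamma',\dots)\mapsto(\dots,\gamma\gamma'\gamma^{-1},\gamma,\dots)$ and their inverses. An element of $F_n$ is \emph{simple} if it is the product of the first $k$ terms of a distinguished system, for some $k\in[1,n]$. For a reflection local system we write
\[
r_i=1-E_i,\qquad E_i=v_i\otimes\xi_i\quad(v_i\in W,\ \xi_i\in W^\vee),\qquad q_i=\det r_i=1-\xi_i(v_i).
\]
\end{notation}

\section{A review of the tools}\label{sec:review}

\subsection{Laplace transformation and middle convolution}\label{subsec:MC}
For $\lambda\neq1$, the fibre of $\MC_\lambda(V)$ at $x_o\in X_u$ is $H^1(\PP^1,j_*(V\otimes L))$. Here $L$ is the rank-one local system on $\CC\smallsetminus\{x_o\}$ with monodromy $\lambda$, and $j$ is the open inclusion. We use the following properties, for $V$ an irreducible reflection local system \cite{Ka,DR}.
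\begin{itemize}
\item $\MC_\lambda(V)$ is an irreducible reflection local system, which is quasi-unipotent if $V$ is so and $\lambda$ is a root of unity. We have $\MC_{\lambda^{-1}}\MC_\lambda(V)\simeq V$.
\item Middle convolution commutes with $\Br_n$, and $\MC_\lambda(V)^\sigma\simeq\MC_{\sigma(\lambda)}(V^\sigma)$.
\item $\MC_\lambda(\rho)$ is a quotient of a representation on $W^n$ in which the $\gamma_i$ act by matrices depending polynomially on $\lambda,r_1,\dots,r_n$.
\item A Jordan block of $r_\infty$ with eigenvalue $\mu\neq\lambda^{-1}$ gives rise to a Jordan block of at least the same size for $\MC_\lambda(V)$.
\end{itemize}

Set $a_{ij}=\xi_i(v_j)$. Let $S$ be the upper triangular unipotent matrix with entries $a_{ij}$ for $i<j$, and define $T$ by $(a_{ij})=S-T$. Then $T$ is lower triangular with diagonal $(q_i)$.

If the connection \eqref{eq:M} is irreducible, it is the localized Laplace transform, with kernel $e^{-zx}$, of the minimal extension of a unique irreducible reflection local system $V$ on $X_u$. Up to conventions, $S$ and $T$ are the Stokes matrices of $\cM$. The Stokes data, taken modulo diagonal conjugation, and the class of $V$ determine each other, compatibly with $\Br_n$. If $\cM$ has rational exponents, then $V$ is quasi-unipotent. The twist by $z^t$ corresponds to $\MC_\lambda$ with $\lambda=\exp(\pm2\pi\sfi t)$. We refer to \cite[Chap.\,XII]{Ma}, \cite{Bo} and \cite[\S2.10]{Ka}.

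\begin{remark}[The criterion in terms of Stokes matrices]\label{rem:test}
The traces of $\rho$ are algebraic integers if and only if the cyclic products $a_{i_1i_2}a_{i_2i_3}\cdots a_{i_ki_1}$ with distinct indices are so (see the end of the proof of Lemma \ref{lem:traces}). The formulas of \cite{DR} show that $\MC_\lambda$ replaces $S-T$ with $S-\lambda T$. For unitary reflections, $(a_{ij})$ is a Gram matrix up to rescaling its rows. Thus \eqref{d} asks for integrality, and for each conjugate of $(S,T)$ that one of at most $n+1$ matrices $S-\lambda T$ become Hermitian positive semi-definite after rescaling its rows and columns.
\end{remark}

\subsection{Harmonic bundles}\label{subsec:harm}
A pluri-harmonic metric $h$ on a flat bundle gives a decomposition $\nabla=D+\theta+\theta^\dag$, where $D$ is unitary, $\theta$ is the Higgs field and $\theta^\dag$ is its adjoint. For $|t|=1$, the connection $\nabla_t=D+t\theta+\overline t\theta^\dag$ is flat, and $h$ is pluri-harmonic for it.
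\begin{enumerate}[(H1)]
\item An irreducible local system on a smooth quasi-projective variety has a tame purely imaginary pluri-harmonic metric, unique up to a constant factor (\cite{JZ}, \cite[Chap.\,25]{Mo}).
\item Consider a tame harmonic bundle on $X_u$. If it is purely imaginary and the eigenvalues of the local monodromies have absolute value one, then the residues of $\theta$ are nilpotent. Conversely, if the residues are nilpotent, it is purely imaginary, and the conjugacy classes of the local monodromies depend only on the parabolic weights and on the Jordan types of the graded residues. If the local system is irreducible, the parabolic Higgs bundle is stable of degree zero \cite{Si90}.
\end{enumerate}

\subsection{Variations of Hodge structure}\label{subsec:VHS}
Let $(\cV,\nabla)$ be a holomorphic flat bundle with quasi-unipotent monodromy around a smooth divisor $y=0$. The Deligne lattice $\cV^\beta$ ($\beta\in\QQ$) consists of the sections whose coordinates in a multivalued horizontal basis are $O(|y|^{\beta-\varepsilon})$ in sectors, for every $\varepsilon>0$. We define $\cV^{>\beta}$ accordingly. On a curve, a section of $\cV^\beta$ which is not in $\cV^{>\beta}$ is said to have \emph{order} $\beta$. At infinity we use $y=1/x$.

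We index the Hodge filtration of a polarized complex variation so that $\cV=F^0\neq F^1$ and $F^w\neq0=F^{w+1}$, and we call $w$ its \emph{level}. The dual variation has the same level, and its smallest Hodge bundle is $(F^1)^\perp$. For a quasi-unipotent variation on a punctured line, we use the following results of Schmid and Zucker \cite{Sch,Zu}.
\begin{enumerate}[(H1)]\setcounter{enumi}{2}
\item The $F^p$ extend as sub-bundles of the Deligne lattices. The squared Hodge norm of a section of order $\beta$ lies between constant multiples of $|y|^{2\beta}\bigl|\log|y|\bigr|^{-w}$ and $|y|^{2\beta}\bigl|\log|y|\bigr|^{w}$.
\item The space $H^1(\PP^1,j_*V)$ carries a Hodge structure with types in $[0,w+1]$, which is polarized by the Hermitian intersection form and compatible with Poincar\'e duality. Its part $F^{w+1}$ consists of the square integrable holomorphic $1$-forms with values in $F^w$. These forms are meromorphic at the punctures.
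\end{enumerate}

\section{Arithmetic properties of finite orbits}\label{sec:arith}

\subsection{Simple loops}
The following determinant argument is reminiscent of Vafa's proof that conformal weights are rational \cite{Va}. It requires neither irreducibility nor reflections.

\begin{lemma}\label{lem:simple}
Let $\rho$ be a quasi-unipotent representation of $F_n$ whose conjugacy class has a finite braid orbit. Then, for every simple $\gamma$, the eigenvalues of $\rho(\gamma)$ are roots of unity.
\end{lemma}

\begin{proof}
Since the assumptions are invariant under $\Br_n$, it is enough to consider $c=r_1\cdots r_k$. There is a braid which conjugates $r_1,\dots,r_k$ by $c$ and fixes the other $r_j$. Some power of it fixes the class of $\rho$. We thus find $N\geq1$ and $g\in\GL(W)$ with
\[
gr_ig^{-1}=c^Nr_ic^{-N}\quad(i\leq k),\qquad gr_jg^{-1}=r_j\quad(j>k).
\]
Then $g$ commutes with $c$ and $r_\infty$, while $g'=g^{-1}c^N$ commutes with $r_1,\dots,r_k$. Let $(g_a,g'_a,c_a)$, $1\leq a\leq\dim W$, be the joint eigenvalues of the commuting operators $g,g',c$. Let $\nu:\CC^*\to\QQ$ be any group homomorphism.

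Each generalized eigenspace of $g'$ is stable by $r_1,\dots,r_k$, so the determinant of $c$ on it is a root of unity. Hence $\sum_a\nu(g'_a)\nu(c_a)=0$. Each generalized eigenspace of $g$ is stable by $r_{k+1},\dots,r_n,r_\infty$, and $c=r_\infty(r_{k+1}\cdots r_n)^{-1}$. Hence $\sum_a\nu(g_a)\nu(c_a)=0$ as well. Adding the two equalities gives $N\sum_a\nu(c_a)^2=0$. So $\nu(c_a)=0$ for every $\nu$, which means that $c_a$ is a root of unity.
\end{proof}

\begin{lemma}\label{lem:traces}
Let $A$ be a commutative ring, and let $\rho:F_n\to\GL_d(A)$ be given by $r_i=1-v_i\otimes\xi_i$, with $v_i\in A^d$ and $\xi_i\in(A^d)^\vee$. If a subring $R\subset A$ contains the $q_i^{\pm1}$ and the traces of the simple elements, then it contains $\tr\rho(\gamma)$ for all $\gamma\in F_n$.
\end{lemma}

\begin{proof}
By a \emph{$k$-cycle} we mean a trace $\tr(E_{i_1}\cdots E_{i_k})$ with distinct indices, formed with any distinguished system. We show by induction on $k$ that all $k$-cycles lie in $R$. For $k=1$ we have $\tr E_i=1-q_i$.

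Let $k\geq2$. By inverse moves, we can bring the $k$ terms involved to the first $k$ places without altering them. If they occur in the cycle in increasing order, we expand the trace of the simple element $(1-E_1)\cdots(1-E_k)$ and conclude by induction. Moves among the first $k$ terms realize any permutation. It is thus enough to check that such a move changes a $k$-cycle only by a unit factor of $R$ and an added element of $R$.

The move replaces some $E_l$ with $r_jE_lr_j^{-1}$. Write the cycle as $\tr(E_lPE_jQ)$, where $P$ and $Q$ are the possibly empty products of the other factors. The new cycle is
\[
(\xi_jQr_j)\,E_l\,(r_j^{-1}Pv_j).
\]
If $P$ is empty, then $r_j^{-1}Pv_j=q_j^{-1}v_j$. Otherwise
\[
r_j^{-1}Pv_j=Pv_j+q_j^{-1}\tr(E_jP)\,v_j.
\]
Similarly, $\xi_jQr_j$ equals $q_j\xi_j$ if $Q$ is empty, and $\xi_jQ-\tr(E_jQ)\,\xi_j$ otherwise. After expansion, we find the old cycle multiplied by a power of $q_j$, plus an $R$-linear combination of products of shorter cycles. This completes the induction.

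Since $r_i=1-E_i$ and $r_i^{-1}=1+q_i^{-1}E_i$, every $\tr\rho(\gamma)$ is an $R$-linear combination of traces of products of the $E_i$. The identity $\tr(E_jPE_jQ)=\tr(E_jP)\tr(E_jQ)$ reduces these to products of cycles.
\end{proof}

Taking for $R$ the diagonal in $A=\CC\times\CC$, we obtain the following.

\begin{corollary}\label{cor:compare}
Two reflection representations with the same rank, the same $q_i$ and the same traces on simple elements have the same character. If one of them is irreducible, they are isomorphic.\qed
\end{corollary}

\subsection{Extension to the family}\label{subsec:family}
Let $V$ be as in Theorem \ref{th:main}, with a finite orbit. The stabilizer of its class in the pure braid group $\pi_1(\Conf_n)$ defines a finite \'etale covering $B\to\Conf_n$. We set
\[
Y=\{(x,b)\in\CC\times B\mid x\neq u_i(b)\text{ for all }i\}.
\]

\begin{proposition}\label{prop:family}
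There are a non-real cyclotomic field $K$ and a local system $\VV_K$ of $K$-vector spaces on $Y$ whose complexification restricts to $V$ on a fibre. Moreover, $\VV_K$ has an invariant $\cO_K$-lattice, an invariant nondegenerate Hermitian form $\psi$, and a determinant of finite order.
\end{proposition}

\begin{proof}
The simple elements have only finitely many traces, since the orbit is finite. By Lemmas \ref{lem:simple} and \ref{lem:traces}, all traces lie in the ring of integers $\cO_K$ of some cyclotomic field, which we choose non-real.

Set $\Lambda=\cO_K[F_n]\,v_1$ and $W_K=K\Lambda$. By irreducibility, $\Lambda$ spans $W$ and the linear forms $\xi_1\circ\rho(\gamma)$ span $W^\vee$. These forms take values in $\cO_K$ on $\Lambda$, because $\xi_1(\rho(\gamma)v_1)=\tr(E_1\rho(\gamma))$. Hence $W_K$ is a $K$-structure on $W$, and $\Lambda$ is a lattice in it.

By Lemma \ref{lem:simple}, $\rho$ and its conjugate dual have the same $q_i$ and the same traces on simple elements. They are isomorphic by Corollary \ref{cor:compare}. So $W_K$ carries a nonzero invariant sesquilinear form, which is nondegenerate and unique up to a scalar. Taking the Hermitian part of a suitable multiple, we obtain $\psi$.

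Choose a sufficiently small continuous function $\varepsilon>0$ on $B$. The section $x=u_1+\varepsilon$ gives a decomposition $\pi_1(Y)=F_n\rtimes\pi_1(B)$ in which $\pi_1(B)$ commutes with the meridian $\gamma_1$. For $\beta\in\pi_1(B)$, there is $g_\beta\in\GL(W)$, unique up to a scalar, such that
\[
g_\beta\,\rho(\gamma)\,g_\beta^{-1}=\rho(\beta\gamma\beta^{-1})\qquad(\gamma\in F_n).
\]
It commutes with $E_1$, so we can normalize it by $g_\beta v_1=v_1$, and then $\xi_1\circ g_\beta=\xi_1$. By uniqueness, this extends $\rho$ to $\pi_1(Y)$. The formula $g_\beta\rho(\gamma)v_1=\rho(\beta\gamma\beta^{-1})v_1$ shows that $g_\beta$ preserves $\Lambda$.

The operator $g_\beta$ multiplies $\psi$ by a scalar. The nonzero linear form $\psi(\cdot,v_1)$ vanishes on the fixed space $\ker\xi_1$ of $r_1$, so it is proportional to $\xi_1$. As $g_\beta$ fixes $v_1$ and $\xi_1$, the scalar is $1$. Lastly, the determinant takes values in algebraic integers of $K$ all of whose conjugates have absolute value one, that is, in the finite group of roots of unity of $K$.
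\end{proof}

\section{Existence of a Hodge structure}\label{sec:VHS}

We keep the setting of Section \ref{subsec:family}. The next proof is Simpson's argument for rigid local systems \cite[\S4]{Si92}, the necessary rigidity being provided by Section \ref{sec:arith}.

\begin{proposition}\label{prop:VHS}
For each embedding $\sigma:K\to\CC$, the local system $\VV^\sigma=\VV_K\otimes_\sigma\CC$ underlies a polarized complex variation of Hodge structure on $Y$.
\end{proposition}

\begin{proof}
The assumptions are invariant under conjugation, so we omit $\sigma$. Let $h$ be the metric on $\VV$ given by (H1). By uniqueness, $\det h$ is a flat metric on $\det\VV$, hence $\tr\theta=0$. For $|t|=1$, let $\VV_t$ be the local system defined by $\nabla_t$, and let $V_t$ be its restriction to the fibre $X_u$. We have $\det\VV_t=\det\VV$.

We first show that $V_t\simeq V$. The restriction of $h$ to any fibre is tame and purely imaginary, so the residues of $\theta$ on the fibre are nilpotent, by (H2). Again by (H2), the local monodromies of $V_t$ are conjugate to those of $V$. Thus $V_t$ is a quasi-unipotent reflection local system with the same $q_i$. Its orbit is finite, since it extends to $Y$. By Lemma \ref{lem:simple}, its traces on simple elements are algebraic numbers. They depend continuously on $t$, hence they are constant, and Corollary \ref{cor:compare} applies.

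By Schur's lemma, $\VV_t\simeq\VV\otimes L_t$ for a rank-one local system $L_t$ pulled back from $B$. Taking determinants shows that $L_t^{\otimes\rk V}$ is trivial, so there are only finitely many possibilities for $L_t$. We can therefore find $t,t'$, with $t'/t$ of infinite order, and an isomorphism $g:\VV_t\to\VV_{t'}$.

On each fibre, $h$ and $g^*h$ are tame purely imaginary harmonic metrics on the same irreducible local system, so they are proportional. Since $\det g$ is horizontal and $\det h$ is flat, the factor does not depend on the fibre. We may thus assume that $g$ is an isometry. By comparing unitary and self-adjoint parts of the connections, we obtain
\[
gD=Dg,\qquad g\theta=(t'/t)\,\theta g.
\]
The eigenvalues of $g$ are constant, and its eigenbundles are mutually orthogonal and stable by $D$. The Higgs field multiplies the eigenvalue by $t'/t$, and its adjoint divides it by $t'/t$. By irreducibility, the eigenvalues form a single finite geometric progression of ratio $t'/t$. The eigenbundles are the components of the desired Hodge decomposition.
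\end{proof}

\section{The Hodge filtration at a very general configuration}\label{sec:level}

In this section, $V$ is any irreducible quasi-unipotent reflection local system. Let $\Delta\subset\Conf_n$ be a small polydisc containing the given configuration, and let $D_i\subset\CC\times\Delta$ be the divisor $x=u_i$. Then $V$ extends uniquely to a holomorphic flat bundle $(\cV,\nabla)$ on $(\CC\times\Delta)\smallsetminus\bigcup_iD_i$. We now let $u$ vary in $\Delta$, and we denote by $V_u$ the local system on $X_u$.

\subsection{A local computation}\label{subsec:local}
Near $D_i$ we use the coordinates $y=x-u_i$ and $u$. Let $v$ and $\xi$ be multivalued horizontal sections of $\cV$ and $\cV^\vee$ which span the images of the local monodromy minus the identity. For local sections $s$ of $\cV^{>-1}$ and $s'$ of $(\cV^\vee)^{>-1}$, we have
\[
\langle s,\xi\rangle\in y^{a_i}\cO,\qquad\langle v,s'\rangle\in y^{a'_i}\cO,
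\]
where $a_i,a'_i\in(-1,0]$. If $q_i\neq1$, then $a_i+a'_i=-1$. If $q_i=1$, then $a_i=a'_i=0$.

For $m\in a_i+\NN$, we say that $s$ has \emph{singular order $\geq m$} if $\langle s,\xi\rangle\in y^m\cO$. The coefficient of $y^m$ is then a holomorphic function of $u$, which we denote by $[s]_m$. We use the same terminology for $s'$, and for sections defined on a single fibre.

A nonzero section $s$ defined on a whole fibre has finite singular order. Indeed, if $\langle s,\xi\rangle=0$, then by analytic continuation $s$ is killed by all monodromy translates of $\xi$, and these span the dual because $V$ is irreducible.

\begin{lemma}\label{lem:local}
Let $s$ and $s'$ have singular orders $\geq m$ and $\geq m'$, and set $k_o=m+m'+1\in\NN$. The function $\langle\nabla_{\partial_y}^ks,s'\rangle$ is holomorphic along $D_i$ for $0\leq k<k_o$. For $k=k_o$ it has at most a simple pole, whose residue is a nonzero constant multiple of $[s]_m[s']_{m'}$.
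\end{lemma}

\begin{proof}
Set $\alpha=\langle s,\xi\rangle$, $\alpha'=\langle v,s'\rangle$ and $P_k(X)=X(X-1)\cdots(X-k+1)$.

Assume first that $q_i\neq1$, and normalize $\langle v,\xi\rangle=1$. Locally, $\cV$ is the direct sum of a trivial connection and of the line spanned by $v$. Therefore
\[
\langle\nabla_{\partial_y}^ks,s'\rangle\equiv\alpha'\,\partial_y^k\alpha\pmod\cO.
\]
The right-hand side belongs to $y^{k_o-1-k}\cO$, with leading coefficient $P_k(m)[s]_m[s']_{m'}$. We have $P_k(m)\neq0$ since $m\notin\ZZ$.

Assume now that $q_i=1$. There is a horizontal basis $e,v,e_3,e_4,\dots$ such that $e+v\log y$, $v,e_3,e_4,\dots$ is a basis of $\cV^{>-1}$, and we normalize $\langle e,\xi\rangle=1$. The coefficient of $s$ on $e+v\log y$ is $\alpha$. The lattices $\cV^{>-1}$ and $(\cV^\vee)^{>-1}$ are dual to each other, so
\[
\langle\nabla_{\partial_y}^ks,s'\rangle\equiv\alpha'\cdot\bigl(\partial_y^k(\alpha\log y)-(\partial_y^k\alpha)\log y\bigr)\pmod\cO.
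\]
For $\alpha=y^m$, the term in parentheses equals $P'_k(m)\,y^{m-k}$. The right-hand side thus belongs to $y^{k_o-1-k}\cO$, with leading coefficient $P'_k(m)[s]_m[s']_{m'}$. Since $m$ is an integer with $0\leq m\leq k_o-1$, it is a simple root of $P_{k_o}$.
\end{proof}

\subsection{Moving one singular point}
Let $\mathbf m=(m_i)$ with $m_i\in a_i+\NN$, and let $\delta\in\QQ$. We denote by $\cV(\mathbf m,\delta)$ the extension of $\cV$ to $\PP^1\times\Delta$ defined as follows. Along $D_i$, it consists of the sections of $\cV^{>-1}$ of singular order $\geq m_i$. Along $x=\infty$, it is $\cV^\delta$. The local descriptions above show that it is locally free, and that its formation commutes with restriction to fibres. We define $\cV^\vee(\mathbf m',\delta')$ similarly.

By Grauert's theorem, the direct image on $\Delta$ of each of these countably many bundles is locally free, and commutes with base change, away from a proper analytic subset.

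\begin{definition}
A point $u\in\Delta$ is \emph{very general} for $V$ if it lies outside all these subsets.
\end{definition}

\begin{proposition}\label{prop:key}
Let $u$ be very general, let $w\geq1$ be an integer, and assume that $m_i+m'_i=w-1$ for every $i$. If $\cV(\mathbf m,\delta)$ and $\cV^\vee(\mathbf m',\delta')$ both have a nonzero section on $\PP^1\times\{u\}$, then
\[
\delta+\delta'\leq2-w.
\]
\end{proposition}

\begin{proof}
As $u$ is very general, the two sections extend to sections $s,s'$ on $\PP^1\times\Delta'$, for a polydisc $\Delta'$ centred at $u$. Let $\nabla_x$ and $\nabla_1$ be the covariant derivatives along $\partial/\partial x$ and $\partial/\partial u_1$, in the coordinates $(x,u)$. The vector field $\partial/\partial u_1$ kills $1/x$ and the functions $x-u_i$ for $i\neq1$. Hence $\nabla_1$ preserves $\cV(\mathbf m,\delta)$ away from $D_1$. Near $D_1$ we have
\[
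\nabla_x=\nabla_{\partial_y},\qquad\nabla_1=-\nabla_{\partial_y}+\nabla',
\]
where $\nabla'$ is the derivative with respect to $u_1$ at fixed $y$. The latter preserves $\cV(\mathbf m,\delta)$.

We first reduce to the case where $[s]_{m_1}$ is not identically zero. Let $m_1+k$ be the exact singular order of $s$ along $D_1$, which is finite, and assume that $k\geq1$. The residue of $\nabla$ on $\cV^{>-1}$ kills the sections of singular order $\geq a_1+1$, so $\nabla_1s$ still lies in $\cV^{>-1}$. Since $\xi$ is horizontal, $\nabla_1s$ has singular order $\geq m_1+k-1$, and
\[
[\nabla_1s]_{m_1+k-1}=-(m_1+k)\,[s]_{m_1+k}\not\equiv0.
\]
We may therefore replace $s$ with $\nabla_1^ks$. In the same way, we may assume that $[s']_{m'_1}\not\equiv0$.

Let us now consider the function
\[
\varphi=\bigl\langle\nabla_x^{w-1}\nabla_1s,\;s'\bigr\rangle,
\]
and apply Lemma \ref{lem:local} with $k_o=w$. Along $D_i$ for $i\neq1$, the section $\nabla_1s$ has singular order $\geq m_i$, so $\varphi$ is holomorphic. Along $D_1$ we have $\varphi\equiv-\langle\nabla_{\partial_y}^ws,s'\rangle$ modulo holomorphic functions. On a fibre where $[s]_{m_1}[s']_{m'_1}\neq0$, the function $\varphi$ thus has exactly one pole in $\CC$, which is simple.

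At infinity, $\nabla_x$ raises the order by one, so that
\[
\varphi=O\bigl(|x|^{-(\delta+\delta'+w-1)+\varepsilon}\bigr)\quad\text{for every }\varepsilon>0.
\]
The integral of $\varphi\,\rd x$ over a large circle is a nonzero constant. Hence $\delta+\delta'+w-1\leq1$.
\end{proof}

\subsection{The bound on the level}

\begin{theorem}\label{th:level}
Let $u$ be very general for $V$, and assume that $V_u$ underlies a polarized complex variation of Hodge structure, of level $w$.
\begin{enumerate}
\item\label{th:level1} We have $w\leq1$.
\item\label{th:level2} If $w=1$, there is an eigenvalue $\mu\neq1$ of $r_\infty$ such that $\MC_{\mu^{-1}}(V)$ is unitary.
\end{enumerate}
\end{theorem}

\begin{proof}
We work on the fibre $X_u$, and we may assume that $w\geq1$.

\eqref{th:level1} Let $\cF$ be the extension of $F^w$ to $\PP^1$ inside the lattice which is $\cV^{>-1}$ at the $u_i$ and $\cV^{>0}$ at infinity. The sum of the other Hodge components is a proper nonzero Higgs sub-bundle. By stability (H2), the parabolic degree of $F^w$ is therefore positive. This degree is the sum of $\deg\cF$ and of the orders of the elements of adapted local bases. These orders lie in $(-1,0]$ at the $u_i$ and in $(0,1]$ at infinity. Hence $\deg\cF>-\rk\cF$, and $\cF$ has a nonzero section by Riemann--Roch.

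Among the nonzero sections of $\cF$ we choose one, $s$, whose order $\delta>0$ at infinity is maximal. In the same way, the smallest Hodge bundle $(F^1)^\perp$ of the dual variation gives a section $s'$ of maximal order $\delta'>0$.

By Griffiths transversality, $\nabla_x^ks$ is a section of $F^{w-k}$, so that
\[
\langle\nabla_x^ks,s'\rangle=0\qquad\text{for }0\leq k\leq w-1.
\]
Let $m_i$ and $m'_i$ be the exact singular orders of $s$ and $s'$ at $u_i$. By Lemma \ref{lem:local}, this pairing has a pole for $k=m_i+m'_i+1$. Hence $m_i+m'_i\geq w-1$. Since $a_i+a'_i\leq0\leq w-1$, we can decrease $m_i\in a_i+\NN$ and $m'_i\in a'_i+\NN$ until $m_i+m'_i=w-1$. Proposition \ref{prop:key} then gives
\[
0<\delta+\delta'\leq2-w.
\]
Thus $w=1$ and $\delta+\delta'\leq1$.

\eqref{th:level2} Fix $x_o\in X_u$. For a rational $t\in(-1,0)$, let $\cL_t$ be the trivial line bundle with the connection $\rd+t\,\rd x/(x-x_o)$ and the flat metric $\|1\|=|x-x_o|^t$. Its dual is isomorphic to $\cL_{-1-t}$.

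By (H4), an element of $F^2H^1(\PP^1,j_*(V_u\otimes\cL_t))$ is a form $\tilde s\,\rd x$, where $\tilde s$ is a meromorphic section of $F^1$ such that $\|\tilde s\|^2|x-x_o|^{2t}$ is integrable on $\CC$. As $t<0$, the section $\tilde s$ has no pole at $x_o$. We now use the lower bound in (H3) with $w=1$, together with the divergence of $\int_0\rd r/(r|\log r|)$. They show that $\tilde s$ has order $>-1$ at each $u_i$ and order $>1+t$ at infinity.

Take $t=\delta-1$, which lies in $(-1,0)$. Then $\tilde s$ is a section of $\cF$ of order $>\delta$ at infinity, hence it is zero. For the dual local system the parameter is $-1-t=-\delta$. The corresponding sections have order $>1-\delta\geq\delta'$ at infinity, and they vanish too. By Poincar\'e duality, the Hodge structure $H^1(\PP^1,j_*(V_u\otimes\cL_t))$ has no component of type $2$ or $0$. Its Hermitian intersection form is therefore definite.

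This form is horizontal with respect to $x_o$. So $\MC_\lambda(V)$ is unitary, where $\lambda\neq1$ is the monodromy of $\cL_t$. Lastly, $s\otimes1$ has the integral order $\delta-t=1$ at infinity. It follows that $\lambda r_\infty$ has the eigenvalue $1$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:main}}\mbox{}

\eqref{a}$\Rightarrow$\eqref{b}. Let $K$, $\VV_K$ and $\psi$ be as in Proposition \ref{prop:family}. By Proposition \ref{prop:VHS}, each $\VV^\sigma$ underlies a polarized variation on $Y$. Hodge numbers are constant on $Y$. Applying Theorem \ref{th:level}\eqref{th:level1} on a fibre which is very general for $V^\sigma$, we see that this variation has level at most one.

We conclude by a standard construction (cf.\ \cite{CS}). Choose a CM type $\Sigma$ of $K$. For $\sigma\in\Sigma$, give the Hodge components of $\VV^\sigma$ the types $(1,0)$ and $(0,1)$, the second one being zero if the level is zero. Give $\VV^{\overline\sigma}$ the conjugate decomposition. This makes $\VV_K$, regarded as a $\QQ$-local system, a variation of Hodge structure of weight one with a lattice.

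By irreducibility, $\psi^\sigma$ is a real multiple of the polarization of $\VV^\sigma$. The two components are thus orthogonal for $\psi^\sigma$, and definite of opposite signs. Choose a totally imaginary $\eta\in K$ such that $\sfi\,\sigma(\eta)\psi^\sigma$ is positive on the component of type $(1,0)$ for every $\sigma\in\Sigma$. Then the alternating form $\tr_{K/\QQ}(\eta\psi)$ is a polarization.

A polarizable integral variation of type $\{(1,0),(0,1)\}$ on a smooth variety is the $R^1f_*\ZZ$ of an abelian scheme \cite[4.4.3]{De71}. This gives \eqref{b}. The assertion on the traces is contained in Proposition \ref{prop:family}.

\smallskip
\eqref{b}$\Rightarrow$\eqref{c}. We restrict the abelian scheme to the nearby fibres.

\smallskip
\eqref{c}$\Rightarrow$\eqref{d}. A direct summand of the complexification of an integral local system has integral traces, and its conjugates are again direct summands. In particular, there are only finitely many classes $V^\sigma$, and we can choose a point $u'$ which is very general for all of them.

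Each $V^\sigma_{u'}$ underlies a polarized complex variation on a dense open subset of $X_{u'}$, by \cite[Prop.\,1.13]{De87}. This variation extends to $X_{u'}$, because the monodromy around the missing points is trivial \cite{Sch}. If its level is zero, then $V^\sigma$ is unitary and we take $\lambda=1$. Otherwise we apply Theorem \ref{th:level}. This also proves the last assertion of the theorem.

\smallskip
\eqref{d}$\Rightarrow$\eqref{a}. Fix $\sigma$, and write $\rho^\sigma\simeq\MC_{\lambda^{-1}}(\rho')$ with $\rho'$ unitary. For every braid $\beta$ we have $\rho^\sigma\circ\beta\simeq\MC_{\lambda^{-1}}(\rho'\circ\beta)$, and the representations $\rho'\circ\beta$ stay in a compact set. By Section \ref{subsec:MC}, the $\rho^\sigma\circ\beta$ are quotients of representations which stay in a compact set. Hence, for each $\gamma\in F_n$, the numbers $\sigma\bigl(\tr\rho(\beta(\gamma))\bigr)$ are bounded independently of $\beta$.

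The traces of a representation of $F_n$ of given rank are polynomials with rational coefficients in a fixed finite set of them. In particular, the traces of $\rho$ generate a number field. This field contains only finitely many integers with bounded conjugates. So the $\rho\circ\beta$ have only finitely many characters. Being irreducible, they fall into finitely many classes.\qed

\subsection{Proof of Corollary \ref{cor:finite}}
Since $r_\infty$ is quasi-unipotent of infinite order, it has a Jordan block of size at least two. Let $\mu$ be its eigenvalue. A unitary local system has semisimple monodromy at infinity. By Section \ref{subsec:MC}, the only possible value of $\lambda$ in \eqref{d} is therefore $\sigma(\mu)^{-1}$. It follows that all conjugates of $V'=\MC_{\mu^{-1}}(V)$ are unitary.

The local system $V'$ again satisfies the assumptions of Proposition \ref{prop:family}, so its monodromy group preserves a lattice. This group is thus discrete and relatively compact, hence finite. It is generated by pseudo-reflections, and $V\simeq\MC_\mu(V')$.\qed

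\subsection{Proof of Theorem \ref{th:irr}}
Let $V$ be the reflection local system attached to $\cM$ in Section \ref{subsec:MC}, and let $(\cV,\nabla)$ now be the corresponding algebraic connection with regular singularities. Then $V$ satisfies \eqref{a}. By \eqref{b}, it is a direct summand of $R^1f_*\CC$ for an abelian scheme $f:\cA\to X_u$.

The minimal extension of $\cV$ is a submodule of its direct image on the affine line, and the Laplace transformation is exact. So $\cM$ is a subconnection of $z\mapsto H^1_{\mathrm{dR}}(X_u,\cV,\nabla-z\,\rd x)$. The Leray spectral sequence of $f$ has only two columns, as $X_u$ is an affine curve. The latter connection is therefore a subquotient of $H^2_{\mathrm{dR}}(\cA,\rd-z\,\rd f)$, which proves \eqref{th:irr1}.

The minimal extension of $V$ underlies a complex p
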